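\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Twisted ground state of quantum electron bilayers at large separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative orientation of two Coulomb-coupled Wigner crystals is determined
for large inter-layer distance $d$, by a long-wavelength expansion that
includes inter-layer correlations and anharmonicity. The energy depends on the
twist angle $\theta$ as $(A/d^{8}-B/d^{17/2})\cos6\theta$, with positive
coefficients fixed by two elastic constants of a single layer. The harmonic
term $B$ favours alignment. The term $A$, due to the exchange of three
plasmons, opposes it and has the longer range. The staggered triangular crystal
is therefore not the large-$d$ ground state, and gives way to a dodecagonal
quasicrystal with $\theta=30^\circ$. At low density this happens at a distance
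between $6r_s^2$ and $14r_s^2$ Bohr radii. We also show that the harmonic
mechanism recently proposed for this quasicrystal does not operate at large $d$.
\end{abstract}
\maketitle

Two parallel sheets of electrons can order in ways that are not open to a
single layer (SL). Bilayer (BL) Wigner crystals have been reported in wide
quantum wells at high magnetic field~\cite{Manoharan} and in atomically thin
semiconductors at zero field~\cite{Zhou}. Our subject is the zero-field ground
state of a BL whose layers are several lattice spacings apart.

A SL of density $n$ freezes when $r_s=(\sqrt{\pi n}\,a_B)^{-1}$ exceeds about
31~\cite{Drummond}, where $a_B=\hbar^2/me^2$. It forms a triangular lattice,
whose optimality in the classical limit has recently been
proved~\cite{triangular}. In a classical BL the lattice changes several times
as $d$ grows~\cite{classical}. Goldoni and Peeters~\cite{GP} obtained the
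quantum phase diagram from density functional theory, neglecting inter-layer
correlations. They found a liquid and four crystals. The last of these,
phase D, consists of two aligned and staggered triangular lattices (a
honeycomb), and extends to $d=\infty$.

This picture has lately been challenged. Gaggioli, Graham and Fu~\cite{GGF1}
found, in variational simulations of wide wells, a quasicrystal of two
triangular lattices twisted by $30^\circ$. The same authors~\cite{GGF2}
attributed it to harmonic zero-point motion. Adding the zero-point energy to
the classical one, they obtained the quasicrystal below a critical
$r_s\gtrsim140$ (in our per-layer convention) and phase D above it.

Neither calculation settles what happens at large $d$. The energy that locks
the two lattices together decays exponentially, whereas charge fluctuations
couple the layers through a power law~\cite{vdW}. The known leading power,
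$d^{-5/2}$, is blind to orientation. Fluctuation torques are familiar for
birefringent media~\cite{torque}, but a triangular crystal is isotropic in both
its conductivity and its linear elasticity. One must therefore find the first
power of $1/d$ that sees the lattice, and it need not be a harmonic one.

In this paper we find that power. For two layers of equal density, without
tunneling or retardation, the energy per unit area at twist angle $\theta$ is
\begin{equation}
E(\theta)=E_0(d)+\left(\frac{A}{d^{8}}-\frac{B}{d^{17/2}}\right)\cos6\theta
+O(d^{-9}),
\label{main}
\end{equation}
up to logarithms in the remainder. Here $A$ and $B$ are positive multiples of
the squares of two SL elastic constants, $\lambda$ and $\kappa$, and
$\lambda\neq0$ at low density. The consequences are as follows. At every
density at which a SL is crystalline and $\lambda\neq0$, the BL is a $30^\circ$
quasicrystal for all sufficiently large $d$. At large $r_s$, phase D survives
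up to a distance $d^*\propto r_s^2a_B$. The effect is invisible to any theory
that keeps only the linear response of each layer.

We assume that the ground state of an isolated layer is a triangular crystal
with one electron per cell, and that phonons are its only gapless fluctuations,
as in a spin-polarized crystal. We do not assume that it is harmonic.
Equation~(\ref{main}) is derived by power counting to all orders in the
long-wavelength theory of such a crystal. It is not a mathematical proof of
crystalline order.

To set up the theory, let $a$ be the lattice spacing, $G=4\pi/\sqrt3a$ the
shortest reciprocal vector, and ${\bf u}_l({\bf X},\tau)$ the displacement of
layer $l=1,2$. The Coulomb interaction is
$v_{ll'}=(2\pi e^2/k)\,x^{|l-l'|}$, with $x=e^{-kd}$. A process that transfers
a reciprocal lattice vector between the layers contains inter-layer momenta
with $\sum_ik_i\geq G$, and so carries a factor $e^{-Gd}$ or smaller. We return
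to such locking terms below. All other processes involve inter-layer momenta
$k\sim1/d$ and are described by the imaginary-time action
\begin{equation}
S=\sum_l\int d\tau\,d^2X\left\{\frac{mn}{2}\dot{\bf u}_l^2+W_l
+in\left[\Phi_l({\bf X}+{\bf u}_l)-\Phi_l({\bf X})\right]\right\}
+\frac12\int\Phi\,v^{-1}\Phi .
\label{action}
\end{equation}
The field $\Phi$ carries the long-range Coulomb force. The local energy $W_l$
contains every term allowed by the hexagonal and time-reversal symmetries. A
uniform force moves only the centre of mass of a layer~\cite{Dobson}. Hence the
inertia is exactly $mn$, the displacement enters $W_l$ only through its
gradients, and $\Phi$ enters $W_l$ only through its second and higher
derivatives.

The orientation $\theta_l$ of a layer appears only in terms that are not
isotropic. Put $\partial_+=\partial_x+i\partial_y$ and define the complex shear
$\epsilon=\partial_+(u_x+iu_y)$. Under a rotation by $\alpha$, both
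$\partial_+$ and $u_x+iu_y$ acquire the phase $e^{i\alpha}$, and an anisotropic
term needs six such factors. Up to total derivatives, the lowest quadratic and
cubic terms are therefore unique:
\begin{equation}
W_l^{(6)}=-{\rm Re}\left\{e^{-6i\theta_l}\left[\frac{\kappa}{2}
(\partial_+\epsilon_l)^2+\lambda\,\epsilon_l^3\right]\right\}.
\label{W6}
\end{equation}
Mirror symmetry makes $\kappa$ and $\lambda$ real when $\theta_l$ is the
direction of a bond. They are constants of the fully interacting SL: $\kappa$
gives the sixfold warping of the plasmon dispersion, and $\lambda$ is the
anisotropic third-order elastic constant. The energy can depend on
$\theta=\theta_2-\theta_1$ only through diagrams with an anisotropic vertex in
{\em each} layer.

We first evaluate the two simplest diagrams. In the isotropic quadratic theory
only longitudinal waves couple the layers. For such a wave, with wavevector at
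angle $\varphi$, one has $\epsilon=e^{2i\varphi}s$, where
$s=\nabla\cdot{\bf u}$. The dynamical matrix in the layer indices has diagonal
elements $\Omega^2k$ and off-diagonal elements $\Omega^2kx$, with
$\Omega^2=2\pi ne^2/m$. The elastic moduli correct it by a relative amount
$O(a/d)$. Inversion gives the inter-layer correlator
\begin{equation}
C(k,\omega)=\langle s_1s_2\rangle
=-\frac{\hbar}{mn\Omega^2d}\,g(t,\nu),\qquad
g(t,\nu)=\frac{t^3e^{-t}}{(\nu^2+t)^2-t^2e^{-2t}},
\label{C}
\end{equation}
where $t=kd$ and $\nu=\omega\sqrt d/\Omega$. It is {\em negative} at all
wavevectors and frequencies, because a compression of one layer induces a
rarefaction of the other.

The second-order cross term in the energy is
$-\hbar^{-1}\int d^2r\,d\tau\,\langle W_1^{(6)}({\bf r},\tau)W_2^{(6)}(0)\rangle$.
On longitudinal waves the $\kappa$ vertex is
$-\frac12\kappa k^2\cos6(\varphi-\theta_l)|s_l|^2$. There are two contractions,
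and the angular average of the two cosines is $\frac12\cos6\theta$. Thus
\begin{equation}
E_\kappa=-\frac{\kappa^2}{4\hbar}\cos6\theta
\int\frac{d^2k\,d\omega}{(2\pi)^3}\,k^4C^2=-\frac{B}{d^{17/2}}\cos6\theta,
\qquad B=\frac{J\hbar\kappa^2}{4m^2n^2\Omega^3},
\label{B}
\end{equation}
with $J=(2\pi)^{-3}\int d^2t\,d\nu\,t^4g^2$.

For the $\lambda$ vertices we use
$\langle\epsilon_1\bar\epsilon_2\rangle=C({\bf r},\tau)$. The other correlator,
$\langle\epsilon_1\epsilon_2\rangle$, varies as $e^{4i\varphi_{\bf r}}$, so its
cube vanishes on angular integration. Contractions within one vertex vanish by
isotropy. The remaining $3!$ contractions give
$\langle W_1^{(6)}W_2^{(6)}\rangle=\frac14\cdot3!\cdot2\cos6\theta\,\lambda^2C^3$,
and hence
\begin{equation}
E_\lambda=-\frac{3\lambda^2}{\hbar}\cos6\theta\int d^2r\,d\tau\,C^3
=\frac{A}{d^{8}}\cos6\theta,
\qquad A=\frac{3K\hbar^2\lambda^2}{m^3n^3\Omega^4}.
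\label{A}
\end{equation}
Here
\begin{equation}
K=\int\frac{d^2t_1\,d\nu_1\,d^2t_2\,d\nu_2}{(2\pi)^6}\,
g(t_1,\nu_1)\,g(t_2,\nu_2)\,g(|{\bf t}_1+{\bf t}_2|,\nu_1+\nu_2).
\label{K}
\end{equation}
The integrands of $J$ and $K$ are positive. One finds~\cite{nota-integrals}
\begin{equation}
J=0.968,\qquad 7.3\times10^{-4}<K<1.1\times10^{-3}.
\label{JK}
\end{equation}
The two energies have opposite signs because one contains $C^2$ and the other
$C^3$. Contributions of nonlinear response to dispersion forces have been
studied in other settings~\cite{nonlinear}. Here the nonlinear term dominates
the torque, since it needs fewer gradients to detect the lattice.

We now show that all other diagrams are $O(d^{-9})$, by separating the regions
of the loop integrals~\cite{Beneke}. Consider first diagrams in which all
momenta are of order $k\sim1/d$, and omit factors independent of $d$. There are
two frequency scales. We call a line {\em slow} if $\omega\sim k$, as for shear
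waves, and {\em fast} if $\omega\sim k^{1/2}$, as for plasmons. Intermediate
frequencies can add only logarithms. The measure of a loop is $k^3$ if it is
slow and $k^{5/2}$ if it is fast.

The longitudinal part of the quadratic action is
\begin{equation}
\sum_l\left[\frac12\left(\frac{mn\omega^2}{k^2}+M\right)|s_l|^2
-in\,\Phi_l^*s_l\right]+\frac12\Phi^*v^{-1}\Phi ,
\end{equation}
where $M$ is the local longitudinal modulus and $v^{-1}=O(k)$. The transverse
strain has the propagator $k^2/(mn\omega^2+\mu k^2)$, with $\mu$ the shear
modulus. Inverting these forms gives two rules.
(i) Slow propagators of $\nabla{\bf u}$ and $\Phi$ are $O(1)$. A slow line that
crosses between the layers has an extra factor $k$, since the layers are
coupled only through $v^{-1}$.
(ii) Fast propagators are bounded by assigning a factor $k^{1/2}$ to each
$\nabla{\bf u}$ leg and $k^{-1/2}$ to each $\Phi$ leg.

The vertices from $\Phi({\bf X}+{\bf u})$ count as $\Phi(\nabla{\bf u})^N$. By
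frequency conservation, a vertex has either no fast legs or at least two.
Therefore no vertex carries a negative power of $k$. Call the power that a
vertex or a crossing slow line carries its {\em cost}. A diagram with $L$
loops, of which $L_f$ are fast, is $O(d^{-p})$ with
\begin{equation}
p=3L-\tfrac12L_f+\text{(sum of costs)}.
\label{count}
\end{equation}
The costs of the anisotropic vertices are listed in Table~\ref{costs}. Only
one-particle irreducible diagrams occur, because the mean density is fixed and
sixfold symmetry forbids a mean shear. We pick one anisotropic vertex in each
layer and go through the values of $L$.

For $L=1$ both vertices are quadratic. The leading term is Eq.~(\ref{B}), with
$p=5/2+3+3$. Every correction costs at least one more power of $k$.

For $L=2$, if neither vertex is of type I, then $p\geq5+2+2=9$. If both are of
type I, the diagram is Eq.~(\ref{A}), with $p=5+\frac32+\frac32$ and
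corrections of relative order $k$. If exactly one is of type I, every edge of
the two-loop graph ends on it, and there are three cases. With two fast loops,
$p\geq5+\frac32+\frac52=9$. With no fast loop, at least two slow lines cross,
and $p\geq6+2+2$. With one fast loop, the type I vertex costs at least 1. The
other vertex is then either a fast quadratic one, or it is joined to the first
by a crossing slow line. Either way $p\geq\frac{11}{2}+1+3$.

For $L=3$, if both vertices cost at least 1, then $p\geq\frac{15}{2}+2$.
Otherwise one of them is of type I with only slow legs. Its three or more slow
legs require two slow loops, so that $3L-L_f/2\geq\frac{17}{2}$. If the second
vertex costs at least 1, again $p\geq\frac{19}{2}$. If it too has only slow
legs, there is at most one fast loop and a slow line must cross, with the same
result. Finally, for $L\geq4$, Eq.~(\ref{count}) gives $p\geq5L/2\geq10$.

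It remains to consider loops with momenta $q\gg1/d$. These lie within one
layer, since $e^{-qd}$ is negligible, and can be expanded in the external
momenta. Their analytic part is already contained in the exact SL constants.
The non-analytic part comes from shear waves that resonate with the external
frequency, so that $q\sim\omega\lesssim k^{1/2}$. At that scale they are slow
lines, and each loop gives $q^3$ times powers of $k/q$. They change $\lambda$
by $O(\omega^3)$, and $\kappa$, which multiplies two more gradients, by
$O(\omega)$. The larger effect is a relative correction $O(d^{-1/2})$ to
Eq.~(\ref{B}), which is $O(d^{-9})$. This completes the derivation of
Eq.~(\ref{main}).

We next compute the two constants at large $r_s$, where the crystal is
classical up to relative corrections $O(r_s^{-1/2})$. Write the lattice vectors
as complex numbers $R$ and define
$Z(p)=\sum_{R\neq0}|R|^{-p}\cos6\varphi_R$ by Ewald summation. The energy
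density is $\frac12ne^2\sum_R|R+\delta_R|^{-1}$, where $\delta_R$ is the
relative displacement, and
\begin{equation}
\frac{|R|}{|R+\delta|}=\left|1-\frac12\frac{\delta}{R}
+\frac38\frac{\delta^2}{R^2}-\frac{5}{16}\frac{\delta^3}{R^3}+\cdots\right|^2 .
\end{equation}
A uniform shear has $\delta_R=\epsilon\bar R/2$, and the terms $\delta^3$ and
$\bar\delta^3$ give $\lambda$. For a wave, the terms $\delta^2$ and
$\bar\delta^2$ carry the factor $2(1-\cos{\bf k}\cdot{\bf R})$. Its fourth
order contains $-(k_x+ik_y)^4\bar R^4/192$, which gives $\kappa$. The results
are
\begin{equation}
\lambda=\frac{5}{128}\,ne^2Z(1),\qquad\kappa=\frac{1}{256}\,ne^2Z(-1),
\label{constants}
\end{equation}
with $Z(1)=4.815/a$ and $Z(-1)=3.637a$~\cite{nota-sums}. In particular
$\lambda\neq0$.

The phase diagram at large $d$ now follows. The coefficient of $\cos6\theta$ in
Eq.~(\ref{main}) changes sign at
\begin{equation}
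d^*=\left(\frac BA\right)^2
=\left(\frac{J\,mn\Omega\,\kappa^2}{12K\hbar\lambda^2}\right)^2
\;\longrightarrow\;\left(\frac{1.432\times10^{-3}}{K}\right)^2\frac{a^2}{a_B}
\qquad(r_s\to\infty).
\end{equation}
With $a^2=(2\pi/\sqrt3)\,r_s^2a_B^2$ and Eq.~(\ref{JK}), this gives
\begin{equation}
6\,r_s^2<d^*/a_B<14\,r_s^2 .
\label{boundary}
\end{equation}
The expansion is controlled at this boundary. Every term of the remainder in
Eq.~(\ref{main}) contains at least one power of $\hbar$, as $B$ does. It is
thus smaller than the terms kept by $(a/d^*)^{1/2}\sim r_s^{-1/2}$, up to
logarithms.

For $a\ll d<d^*$ the lattices align. The leading locking term,
Eq.~(\ref{lock}) below, then selects the staggered registry of phase D. For
$d>d^*$ the minimum is at $\cos6\theta=-1$. By mirror symmetry each order of
the remainder is a polynomial in $\cos6\theta$, so the minimum stays exactly at
$30^\circ$. Locking to a nearby commensurate angle costs more than it
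gains~\cite{nota-30}. The ground state is therefore the dodecagonal
quasicrystal. This last conclusion needs only $\lambda\neq0$, and not large
$r_s$. We have not determined whether $\theta$ jumps at $d^*$ or turns
continuously in a narrow interval around it.

The preference of the harmonic term for alignment is a general property. Let
$\chi(k,\varphi,i\omega)$ be the exact density response of a SL, and put
$\varrho=-v_{11}\chi\geq0$. Apart from locking terms, a theory that keeps only
linear response gives the inter-layer energy
\begin{equation}
\frac\hbar2\int\frac{d^2k\,d\omega}{(2\pi)^3}
\ln\left[1-x^2\varrho(\varphi)\varrho(\varphi-\theta)\right].
\end{equation}
Expand the logarithm. Each term is a negative multiple of
$\oint d\varphi\,\varrho^j(\varphi)\varrho^j(\varphi-\theta)$, which by the
Cauchy--Schwarz inequality is largest at $\theta=0$. Such a theory can favour a
twist only through its locking terms.

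This brings us to the mechanism of Ref.~\cite{GGF2}, in which the locking
stiffens the phonons of phase D and raises their zero-point energy. To first
order in the inter-layer potential, but exactly in all intra-layer effects, the
locking energy of aligned layers shifted by ${\bf c}$ is, at large $d$,
\begin{equation}
E_{\rm lock}=\frac{ne^2}{a}\,f^2e^{-Gd}\sum_{|{\bf G}|=G}\cos{\bf G}\cdot{\bf c}.
\label{lock}
\end{equation}
Here $nf$ is the first Fourier amplitude of the SL density, and the sum has its
minimum, $-3$, in phase D. For Gaussian fluctuations $f^2=e^{-w}$, with
$w=G^2\langle{\bf u}^2\rangle/2$. The sum of the classical and harmonic
zero-point energies keeps only the second order in ${\bf u}$, and so replaces
$e^{-w}$ by $1-w$. This changes sign at $w=1$, whereas $f^2$ cannot.

Reference~\cite{GGF2} takes $\langle{\bf u}^2\rangle^{1/2}=0.3a$ at $r_s=31$,
which gives $w=2.37\,(31/r_s)^{1/2}$. Hence $w=1$ at $r_s\simeq174$, consistent
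with the boundary $r_s\gtrsim140$ reported there. At that point the omitted
orders in $w$ are as large as those kept, and including them removes the sign
change. For $d\gg a$ the locking terms are in any case negligible beside
Eq.~(\ref{main}), so the boundary is not at a fixed $r_s$ but at $d=d^*$. Our
expansion does not reach $d\approx a$, and it does not decide the status of the
state seen there in Ref.~\cite{GGF1}.

To conclude, we note that the energies involved are very small. At low density
the harmonic term is $2\times10^{-6}(e^2/a)(a_B/a)^{1/2}(a/d)^{17/2}$ per pair
of electrons, so disorder will mask the transition at $d^*$ in present samples.
The result fixes the limit that a theory of the clean BL must reproduce. It
also gives $\lambda$ a role that can be tested in a SL, since this constant
follows from the ground-state energy in a sheared simulation cell. Finally,
reversing the charge of one layer reverses $C$, and with it the sign of
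Eq.~(\ref{A}) but not that of Eq.~(\ref{B}). A symmetric electron--hole BL
therefore stays aligned at large $d$.

\begin{table}[h]
\caption{Lower bounds on the cost of an anisotropic vertex in
Eq.~(\ref{count}). Type I has three or more factors $\nabla{\bf u}$ and nothing
else, like the $\lambda$ vertex. Type II is quadratic, like the $\kappa$ vertex,
and has at least two extra gradients. Type III comprises the rest. These have at
least two extra space or time derivatives, since inversion and time reversal
exclude a single one. A time derivative costs 1 on a slow leg and $1/2$ on a
fast leg.}
\label{costs}
\begin{ruledtabular}
\begin{tabular}{lccc}
Type & All legs slow & Some legs fast & All legs fast\\ \hline
I   & 0 & 1   & 3/2\\
II  & 2 & --  & 3\\
III & 2 & 2   & 5/2
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{nota-sums} The smooth long-range part of $1/R$ is isotropic and does
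not contribute to $Z$. For $a=1$, with $b=2\pi/\sqrt3$ and $y=3+p/2$, Poisson
summation gives
\[
Z(p)=\frac{b^y}{\Gamma(y)}\sum_{R\neq0}|R|^6\cos6\varphi_R
\int_1^\infty dt\,(t^{y-1}+t^{6-y})\,e^{-b|R|^2t}.
\]
The shells $|R|^2=1,3,4$, on which $|R|^6\cos6\varphi_R$ sums to $6$, $-162$
and $384$, give all the digits quoted.
\bibitem{nota-30} Let $z_1,z_2\neq0$ be reciprocal vectors of the untwisted
lattice, written as complex numbers in units of $G$ and with the real axis along
one of the shortest. The mismatch $z_1e^{i\pi/6}-z_2$ is a nonzero algebraic
integer of the twelfth cyclotomic field, with conjugate $-z_1e^{i\pi/6}-z_2$.
Its norm is at least 1, so its modulus is at least $1/(|z_1|+|z_2|)$. Bringing
the pair into coincidence therefore needs a rotation or strain of order
$|z_1|^{-2}$ or more, at an energy of order $d^{-8}|z_1|^{-4}$ or more. The
locking energy gained carries the factor $e^{-|z_1|Gd}$, and is smaller for
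every pair when $d$ is large.
\end{thebibliography}

\end{document}
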